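\documentclass[prd]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Sharp limits on the Higgs signals induced by mirror fermion mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when mixing with exotic leptons can give the light leptons Higgs couplings that are not suppressed by their masses. For any gauge group and any number of scalars and exotic fermions, this is decided by the minors of order $N-2$ of the $N\times N$ mass matrix. If these minors are homogeneous in the Higgs field, the lepton flavor violating (LFV) couplings obey an optimal bound proportional to $m_\tau$, however large the mixing. The left-right model with mirror fermions belongs to this class. For that model we obtain, at tree level and for arbitrary Yukawa matrices, $B(h\to\tau l)\le 6.6\,B(\tau\to 3l)$, $l=e,\mu$, with a coefficient that cannot be lowered. Present data then give $B(h\to\tau\mu)\le1.3\times10^{-7}$, in place of the $10^{-2}$ proposed earlier. Rates of order $10^{-8}$ are reached even with parity symmetric Yukawa couplings and a parity breaking scale of thousands of TeV.
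\end{abstract}
\maketitle

\section{Introduction}

Many extensions of the Standard Model (SM) contain fermions with exotic weak quantum numbers, which can mix with the known quarks and leptons~\cite{LL}. Mirror fermions are a well motivated case. When they carry the charges of a second group $SU(2)_R$, parity can be restored at high energies and can solve the strong CP problem~\cite{BM,BCS}. The left-right model with mirror fermions (LRMM)~\cite{Ceron} realizes this idea with two Higgs doublets, and its charged fermion sector coincides with that of the universal seesaw model of Ref.~\cite{BM}.

The mixing violates the conditions for natural flavor conservation~\cite{GW}. Cotti, D\'iaz-Cruz, Gait\'an, Gonzales and Hern\'andez-Galeana~\cite{Cotti} studied how it induces lepton flavor violating (LFV) Higgs couplings. They treated scalar and gauge flavor violation as independent, found the $\tau$ couplings to be nearly unconstrained, and proposed $B(h\to\tau\mu)\simeq10^{-2}$ in the LRMM. The LHC has since lowered the limit to $1.5\times10^{-3}$~\cite{CMS,ATLAS}.

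Most later theoretical work has concerned vector-like leptons under the SM gauge group. Two mechanisms are known there from expansions in the heavy masses. The Higgs coupling can be proportional to a light mass, as for singlets, and it is then tied to the $Z$ coupling~\cite{Dorsner,Daberstiel}. It can also be chirally enhanced, that is, independent of the light masses~\cite{AC,Kannike}. In that case it is correlated with $\tau\to\mu\gamma$~\cite{FSV}, and the most recent analysis allows $B(h\to\tau\mu)$ up to about $7\times10^{-5}$ along this correlation~\cite{Daberstiel}.

These results do not cover the LRMM, which has a second Higgs boson, a $Z'$, and a right-handed mixing that can be of order one. Its flavor violation has been studied for radiative decays~\cite{Gaitan}, for small mixing~\cite{Craig,Dcruz}, and exactly for the third quark family~\cite{Morozumi}. To our knowledge, its largest LFV Higgs rates have not been determined.

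In this paper we treat both questions without expanding in the mixing. In Sec.~\ref{mix} we give a necessary and sufficient condition for the absence of chiral enhancement in an arbitrary exotic sector, and an optimal bound that holds when the condition is met. The LRMM is presented in Sec.~\ref{model}, where we show that two matrices control all its tree-level neutral couplings among the light leptons. In Sec.~\ref{lfv} we bound these matrices with three-body decays, in which $Z$ and $Z'$ exchange cannot cancel. The limits on the Higgs decays, and models that reach them, are given in Sec.~\ref{higgs}. Our conclusions appear in Sec.~\ref{concl}. We work at tree level throughout.

\section{Fermion mixing and flavor violation}
\label{mix}

Consider $N=3+n$ leptons of charge $-1$, with
\begin{equation}
-{\cal L}=\overline{\psi^o_L}\,{\sf M}(h)\,\psi^o_R+{\rm h.c.},\qquad
{\sf M}(h)=\sum_e {\sf M}_e\,(1+\omega_e h),
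\end{equation}
where $h$ is the observed Higgs boson. Each term ${\sf M}_e$ occupies one entry of the matrix, and an entry may receive several terms. We call $\omega_e$ the weight of the term. It vanishes for a gauge-invariant mass. It equals $O_a/v_a$ for a term generated by a VEV $v_a$, where $O_a$ is the amplitude of $h$ in the corresponding field, which we take to be real.

As in Refs.~\cite{LL,Cotti}, we diagonalize ${\sf M}={\sf M}(0)$ with
\begin{equation}
{\sf U}_L^\dagger{\sf M}{\sf U}_R={\sf M}_D=\begin{pmatrix}m&0\\0&M\end{pmatrix},\qquad
{\sf U}_{L,R}=\begin{pmatrix}A_{L,R}&E_{L,R}\\F_{L,R}&G_{L,R}\end{pmatrix}.
\end{equation}
Here $m={\rm diag}(m_e,m_\mu,m_\tau)$, and $M$ contains the heavy masses $M_K>m_\tau$. The Higgs couplings are $y={\sf U}_L^\dagger(d{\sf M}/dh){\sf U}_R$. Indices $i,j$ will refer to the light states.

A \emph{matching} is a set of allowed terms, no two of which share a row or a column. Its weight is the sum of the weights of its terms. The matchings that cover a set of rows $I$ and a set of columns $J$ are the monomials of the minor $\det{\sf M}_{IJ}$. Our condition is the following.
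\begin{quote}
(H) Whenever $|I|=|J|=N-2$, all the matchings that cover $I$ and $J$ have the same weight $\Omega_{IJ}$.
\end{quote}
With a single VEV, (H) says that every minor of order $N-2$ is homogeneous in that VEV. It depends only on which terms are allowed, and not on their values.

Suppose first that (H) holds. Let ${\cal C}(h)$ be the matrix of all minors of order $N-2$ of ${\sf M}(h)$, known as a compound matrix~\cite{HJ}. Differentiating each monomial at $h=0$ gives
\begin{equation}
\dot{\cal C}_{IJ}=\Omega_{IJ}\,{\cal C}_{IJ}.
\label{cdot}
\end{equation}
Minors without a matching vanish identically and can be ignored. Let the remaining weights $\Omega_{IJ}$ lie in the interval $[\Omega_0-\delta,\Omega_0+\delta]$. Then, in the Frobenius norm,
\begin{equation}
\|\dot{\cal C}-\Omega_0{\cal C}\|_F\le\delta\,\|{\cal C}\|_F .
\label{frob}
\end{equation}
By the Cauchy--Binet formula, the compound of a product is the product of the compounds, and the compound of a unitary matrix is unitary. We may therefore evaluate both sides of Eq.~(\ref{frob}) in the mass basis, where the mass matrix is ${\sf M}_D+hy$.

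In that basis ${\cal C}(0)$ is diagonal, and its entries are the products of $n+1$ distinct masses. Hence $\|{\cal C}\|_F=\overline m\prod_KM_K$, with
\begin{equation}
\overline m^2=\sum_im_i^2+\sum_{i<j}m_i^2m_j^2\sum_K\frac1{M_K^2}
+m_e^2m_\mu^2m_\tau^2\sum_{K<L}\frac1{M_K^2M_L^2}\simeq1.004\,m_\tau^2 .
\end{equation}
Now take the minor formed by the heavy rows and columns, together with row $i$ and column $j\ne i$. It is an off-diagonal entry of ${\cal C}$, and it equals $h\,y_{ij}\prod_KM_K+O(h^2)$. Keeping only these six entries on the left of Eq.~(\ref{frob}), we obtain
\begin{equation}
\sum_{i\ne j}|y_{ij}|^2\le\delta^2\,\overline m^2 .
\label{general}
\end{equation}
This holds for all values of the parameters. The sum of the three LFV widths is thus at most $(v\delta\,\overline m/m_\tau)^2$ times the SM width of $h\to\tau\tau$. We show in Sec.~\ref{reach} that the coefficient of $\delta^2m_\tau^2$ cannot be made smaller than one.

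If the three light masses vanish, then ${\cal C}(0)=0$, and Eq.~(\ref{cdot}) gives $\dot{\cal C}=0$. The same minors, now including $i=j$, show that the whole light block of $y$ vanishes.

Suppose next that (H) fails, and that the allowed terms are independent parameters. Take two matchings ${\cal A}$ and ${\cal B}$ that cover the same $N-2$ rows and columns with different weights. The terms that belong to only one of them form disjoint cycles, which alternate between ${\cal A}$ and ${\cal B}$. On at least one cycle the two partial weights, $w_{\cal A}$ and $w_{\cal B}$, must differ. Keep the terms of this cycle and the terms of ${\cal A}$ outside it, and set all others to zero. The mass matrix then consists of a block ${\sf Z}(h)$ that contains the cycle, nonzero $1\times1$ blocks, and two empty rows and columns.

The determinant of ${\sf Z}$ has two monomials. Choose nonzero parameters for which they cancel at $h=0$, with values $p$ and $-p$. Then
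\begin{equation}
{\rm tr}\big(\dot{\sf Z}\ {\rm adj}\,{\sf Z}\big)=\frac{d}{dh}\det{\sf Z}=p\,(w_{\cal A}-w_{\cal B})\ne0 .
\end{equation}
In particular ${\rm adj}\,{\sf Z}\neq0$, so ${\sf Z}$ has exactly one zero mode, and ${\rm adj}\,{\sf Z}\propto z_Rz_L^\dagger$ in terms of its null vectors. It follows that $z_L^\dagger\dot{\sf Z}z_R\ne0$. There are exactly three massless leptons, and their Higgs coupling matrix is not zero. This coupling violates flavor unless the terms that later generate the small masses are aligned with it.

We conclude that, for independent parameters, (H) is necessary and sufficient for the Higgs couplings of the light leptons to vanish whenever their masses do. The usual exotic sectors are classified as follows.
\begin{itemize}
\item For sequential families every weight is $1/v$. Thus $\delta=0$, and flavor is conserved.
\item For vector-like multiplets of integer isospin, $v\Omega_{IJ}$ counts the doublet rows in $I$. For multiplets of half-integer isospin, it counts the singlet columns in $J$. In both cases (H) holds, for any number of multiplets.
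\item For a vector-like doublet together with a vector-like singlet, there are matchings of weights $1/v$ and $3/v$ on the same rows and columns. Condition (H) fails, in agreement with Refs.~\cite{Kannike,FSV}.
\item For a family with mirror properties under $SU(2)_L$, the two Yukawa terms have weight $2/v$ and the two gauge-invariant mixing terms have weight zero. Condition (H) again fails.
\item For families with mirror properties under a new $SU(2)_R$, (H) holds, as we now discuss.
\end{itemize}

\section{Fermion mixing in the left-right model with mirror fermions}
\label{model}

The electroweak group of the LRMM is $SU(2)_L\times SU(2)_R\times U(1)$, with couplings $g_2$, $g_2'$ and $g_1$. Each family contains an $SU(2)_L$ doublet $l_L$ and a singlet $e_R$. Their mirror partners are an $SU(2)_R$ doublet $l'_R$ and a singlet $e'_L$.

\subsection{Symmetry breaking}

The doublets $\phi$ and $\phi'$ have neutral components $(v+\sigma)/\sqrt2$ and $(v'+\sigma')/\sqrt2$, with $v'>v$. We write $\epsilon=v^2/v'^2$. Parity is broken only by the mass terms of the potential,
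\begin{equation}
V=-\mu_1^2|\phi|^2-\mu_2^2|\phi'|^2+\frac{\lambda_1}2\left(|\phi|^4+|\phi'|^4\right)+\lambda_2|\phi|^2|\phi'|^2 .
\label{pot}
\end{equation}
The squared mass matrix of $(\sigma,\sigma')$ is
\begin{equation}
\begin{pmatrix}\lambda_1v^2&\lambda_2vv'\\ \lambda_2vv'&\lambda_1v'^2\end{pmatrix},
\end{equation}
and its positivity requires $|\lambda_2|<\lambda_1$. The lighter state is $h=\sigma\cos\alpha+\sigma'\sin\alpha$, where $|\alpha|<\pi/4$ and
\begin{equation}
|\tan2\alpha|=\frac{|\lambda_2|}{\lambda_1}\,\frac{2vv'}{v'^2-v^2}<\tan\left(2\arctan\frac v{v'}\right).
\end{equation}
Therefore
\begin{equation}
\xi\equiv\frac{v'}v\tan\alpha\qquad\mbox{satisfies}\qquad|\xi|<1 .
\label{xi}
\end{equation}
For $v'\gg v$ one finds $\xi^2=1-m_h^2/(\lambda_1v^2)$.

For the neutral gauge bosons it is best to avoid the mass basis. Define $Y=g_2W^3-g_1B$ and $Y'=g_2'W'^3-g_1B$. The mass terms and the couplings to the currents read
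\begin{equation}
{\cal L}=\frac{v^2}8Y^2+\frac{v'^2}8Y'^2-Y\cdot J_{3L}-Y'\cdot J_{3R}-g_1B\cdot J_{\rm em}.
\end{equation}
The photon $A=e(W^3/g_2+W'^3/g_2'+B/g_1)$ is orthogonal to $Y$ and $Y'$. In terms of it,
\begin{equation}
g_1B=eA-s^2Y-s'^2Y',\qquad s=e/g_2,\quad s'=e/g_2' .
\end{equation}
At low momenta the kinetic terms of $Y$ and $Y'$ can be dropped, and their field equations give
\begin{equation}
{\cal L}_{\rm eff}=-\frac2{v^2}\left[\left(J_{3L}-s^2J_{\rm em}\right)^2+\epsilon\left(J_{3R}-s'^2J_{\rm em}\right)^2\right].
\label{leff}
\end{equation}
This expression includes $Z$ exchange, $Z'$ exchange and their mixing, to all orders in $\epsilon$. Parity implies $s'=s$.

\subsection{Yukawa Lagrangian and fermion mixing}

The lepton masses arise from
\begin{equation}
-{\cal L}_Y=\overline{l_L}\,\lambda\,\phi\,e_R+\overline{l'_R}\,\lambda'\phi'e'_L+\overline{e'_L}\,\mu\,e_R+{\rm h.c.}
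\end{equation}
With rows $(e_L,e'_L)$ and columns $(e_R,e'_R)$, we have
\begin{equation}
{\sf M}=\begin{pmatrix}K&0\\ \mu&K'\end{pmatrix},\qquad K=\frac{\lambda v}{\sqrt2},\quad K'=\frac{\lambda'^\dagger v'}{\sqrt2}.
\label{mass}
\end{equation}
Parity would require $\lambda'=\lambda$ and $\mu=\mu^\dagger$, but our bounds will not use these relations.

The rows $e_L$ contain only terms of $K$, and the columns $e'_R$ contain only terms of $K'$. The weight of a matching is therefore fixed by the number of such rows and columns that it covers, and (H) holds. Let $P$ and $P'$ project on these rows and columns. Then $v\,\partial_v{\sf M}=P{\sf M}$ and $v'\partial_{v'}{\sf M}={\sf M}P'$, and the light block of $y$ is exactly
\begin{equation}
y=\frac{\cos\alpha}v\left(X\,m+\xi\epsilon\,m\,X'\right),\qquad X=A_L^\dagger A_L,\quad X'=F_R^\dagger F_R .
\label{y}
\end{equation}
This structure was found in Ref.~\cite{Cotti}, and it is analogous to that of the models of Ref.~\cite{BGL}.

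The same projectors define the two isospin currents. For the light charged leptons,
\begin{equation}
J^\rho_{3L}=-\tfrac12\,\bar l\gamma^\rho XP_Ll,\qquad
J^\rho_{3R}=-\tfrac12\,\bar l\gamma^\rho X'P_Rl,\qquad
J^\rho_{\rm em}=-\bar l\gamma^\rho l .
\label{currents}
\end{equation}
Scalar and gauge flavor violation are thus not independent. The parameters $\eta_{ij}=X_{ij}\cos\alpha$ of Ref.~\cite{Cotti} also measure the LFV couplings of the $Z$. Since $X$ and $X'$ are diagonal blocks of projectors, their eigenvalues lie in $[0,1]$. Hence $\|X'-1/2\|\le1/2$, and
\begin{equation}
|X'_{ij}|\le\tfrac12\qquad(i\ne j).
\label{half}
\end{equation}

To construct examples we need mass matrices with a prescribed spectrum. For any matrix $T$, the matrix
\begin{equation}
{\sf U}(T)=\begin{pmatrix}(1+TT^\dagger)^{-1/2}&0\\0&(1+T^\dagger T)^{-1/2}\end{pmatrix}
\begin{pmatrix}1&T\\-T^\dagger&1\end{pmatrix}
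\end{equation}
is unitary, a form familiar from the neutrino seesaw~\cite{KPS}. Choose $m$, $M$ and $T$ freely, and set
\begin{equation}
S=mTM^{-1},\qquad {\sf M}={\sf U}(S)\,{\sf M}_D\,{\sf U}(T)^\dagger .
\label{param}
\end{equation}
The upper right block of ${\sf M}$ is proportional to $SM-mT=0$, so ${\sf M}$ has the form~(\ref{mass}). Multiplying out the other blocks gives
\begin{align}
K&=(1+SS^\dagger)^{-1/2}\,m\,(1+TT^\dagger)^{1/2},&
K'&=(1+S^\dagger S)^{1/2}M(1+T^\dagger T)^{-1/2},\nonumber\\
X&=(1+SS^\dagger)^{-1},&
X'&=1-(1+TT^\dagger)^{-1}.
\label{blocks}
\end{align}

\section{Constraints from LFV transitions}
\label{lfv}

We consider the decays $l_j\to l_il_i\bar l_i$, with $m_j>m_i$, and neglect the masses of the final leptons. Only the currents $\bar l_il_j$ and $\bar l_il_i$ enter these decays. Inserting Eq.~(\ref{currents}) in Eq.~(\ref{leff}), we find
\begin{equation}
{\cal L}_{\rm eff}\supset-\frac2{v^2}\sum_{a,b=L,R}g_{ab}\,(\bar l_i\gamma^\rho P_al_j)(\bar l_i\gamma_\rho P_bl_i),
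\end{equation}
where
\begin{align}
g_{LL}&=X_{ij}\left(\tfrac12X_{ii}-s^2\right),& g_{LR}&=-s^2X_{ij},\nonumber\\
g_{RR}&=\epsilon X'_{ij}\left(\tfrac12X'_{ii}-s'^2\right),& g_{RL}&=-s'^2\epsilon X'_{ij}.
\end{align}
The two matrices appear in different helicity amplitudes, so they cannot cancel each other. Moreover $g_{LR}$ and $g_{RL}$ do not involve the diagonal elements, so no choice of mixing angles can remove them.

Scalar exchange, which was the only contribution kept in Ref.~\cite{Cotti}, follows from Eq.~(\ref{y}) and its analog for the heavier scalar. It is smaller by a factor of order $(1+|\xi|)\,m_im_j/m_h^2\sim10^{-5}$ or less, and we drop it.

Let $R_{ij}$ be the width in units of $m_j^5/(384\pi^3v^4)$. Thus $R_{i\tau}=B(\tau\to3l_i)/0.178$ and $R_{e\mu}=B(\mu\to3e)$. The standard result $R=2|g_{LL}|^2+2|g_{RR}|^2+|g_{LR}|^2+|g_{RL}|^2$~\cite{KO} becomes
\begin{equation}
R_{ij}=a\,|X_{ij}|^2+a'\epsilon^2|X'_{ij}|^2,
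\label{R}
\end{equation}
with
\begin{equation}
a=s^4+2\left(\tfrac12X_{ii}-s^2\right)^2\ge s^4,\qquad
a'=s'^4+2\left(\tfrac12X'_{ii}-s'^2\right)^2\ge s'^4 .
\label{aa}
\end{equation}
Electroweak precision data limit the left-handed mixing angles to about $0.03$~\cite{EWPD}. Hence $X_{ii}\simeq1$, and $a=0.198$ for $s^2=0.231$. We make no assumption on $X'_{ii}$.

The limits on $\tau\to3\mu$~\cite{Belle3mu}, $\tau\to3e$~\cite{Belle3e} and $\mu\to3e$~\cite{SINDRUM} give the bounds in Table~\ref{tab}. The value $\eta_{\mu\tau}=0.1$ used in Ref.~\cite{Cotti} would imply $B(\tau\to3\mu)\simeq3.5\times10^{-4}$, four orders of magnitude above the limit.

\section{The LFV Higgs decays ($h\to l_il_j$)}
\label{higgs}

\subsection{Bounds on the branching ratios}

The width summed over both charge assignments is $m_h(|y_{ij}|^2+|y_{ji}|^2)/8\pi$. To leading order in $m_i/m_j$, Eq.~(\ref{y}) gives
\begin{equation}
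r_{ij}\equiv\frac{\Gamma(h\to l_il_j)}{\Gamma_{\rm SM}(h\to l_jl_j)}
=\cos^2\alpha\left(|X_{ij}|^2+\xi^2\epsilon^2|X'_{ij}|^2\right).
\label{r}
\end{equation}
From Eqs.~(\ref{half}), (\ref{R}) and (\ref{aa}) we have
\begin{equation}
|X_{ij}|^2\le\frac{R_{ij}-s'^4\epsilon^2|X'_{ij}|^2}{a},\qquad
\epsilon^2|X'_{ij}|^2\le\min\left(\frac{\epsilon^2}4,\frac{R_{ij}}{s'^4}\right).
\end{equation}
Using also $|\xi|<1$, we arrive at
\begin{equation}
r_{ij}\le\frac{R_{ij}}a+\max\left(0,1-\frac{s'^4}a\right)\min\left(\frac{\epsilon^2}4,\frac{R_{ij}}{s'^4}\right).
\label{main}
\end{equation}
This holds for all $\lambda$, $\lambda'$, $\mu$, $g_2'$ and $v'$, and for any number of mirror families.

For $g_2'=g_2$ it implies $r_{ij}\le R_{ij}/s^4$, whatever the value of $v'$. We normalize branching ratios to the SM Higgs width, with $B_{\rm SM}(h\to\tau\tau)=0.063$ and $B_{\rm SM}(h\to\mu\mu)=2.2\times10^{-4}$~\cite{YR}. Then
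\begin{equation}
B(h\to\tau l)\le6.6\,B(\tau\to3l),\qquad B(h\to\mu e)\le4.1\times10^{-3}\,B(\mu\to3e).
\label{ratio}
\end{equation}
When $\epsilon^2\ll R_{ij}$ only the first term of Eq.~(\ref{main}) remains, and the coefficient $6.6$ is replaced by $1.8$.

Table~\ref{tab} shows the resulting limits. It includes the case $v'\ge13$~TeV, which is the bound from $Z'$ searches estimated in Ref.~\cite{Craig} for the seesaw regime. The neglected muon mass gives corrections that start at relative order $m_\mu/m_\tau$.

\begin{table}[h]
\caption{Upper limits in the LRMM with $g_2'=g_2$. The second and last columns are experimental, at 90\% and 95\% C.L. respectively~\cite{Belle3mu,Belle3e,SINDRUM,CMS,ATLAS,CMSemu}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
 & & & & \multicolumn{3}{c}{$B(h\to l_il_j)$}\\
$ij$ & $B(l_j\to3l_i)$ & $|X_{ij}|$ & $\epsilon|X'_{ij}|$ & any $v'$ & $v'\ge13$ TeV & LHC\\ \hline
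$\mu\tau$ & $1.9\times10^{-8}$ & $7.3\times10^{-4}$ & $1.4\times10^{-3}$ & $1.3\times10^{-7}$ & $3.5\times10^{-8}$ & $1.5\times10^{-3}$\\
$e\tau$ & $2.5\times10^{-8}$ & $8.4\times10^{-4}$ & $1.6\times10^{-3}$ & $1.7\times10^{-7}$ & $4.6\times10^{-8}$ & $2.0\times10^{-3}$\\
$e\mu$ & $1.0\times10^{-12}$ & $2.2\times10^{-6}$ & $4.3\times10^{-6}$ & $4.1\times10^{-15}$ & $4.1\times10^{-15}$ & $4.4\times10^{-5}$
\end{tabular}
\end{ruledtabular}
\end{table}

If the quartic couplings of $\phi$ and $\phi'$ are allowed to differ, Eq.~(\ref{xi}) no longer applies. The second term of Eq.~(\ref{r}) equals $\epsilon|X'_{ij}|^2\sin^2\alpha$, and we can still use $\epsilon|X'_{ij}|\le\sqrt{R_{ij}}/s'^2$ together with Eq.~(\ref{half}). For $g_2'=g_2$ and $|\alpha|\le\pi/4$, with $h$ still the lighter scalar, this gives
\begin{equation}
B(h\to\tau\mu)\le3.4\times10^{-8}+4.5\times10^{-5}\sin^2\alpha .
\label{free}
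\end{equation}
Scalar exchange in $\tau\to3\mu$ could reach the percent level only for $|\xi|\gtrsim10^3$. In that case $\epsilon\lesssim10^{-6}$, and Eq.~(\ref{free}) already follows from $\epsilon|X'_{ij}|^2\le\epsilon/4$.

\subsection{Models that reach the bounds}
\label{reach}

Let $\mu$ and $\tau$ mix with one mirror lepton of mass $M$, through the block
\begin{equation}
{\sf M}_1=\begin{pmatrix}\tilde K&0\\ d^\dagger&\kappa\end{pmatrix},
\label{M1}
\end{equation}
where $\tilde K$ is a $2\times2$ matrix and $d$ is a two-component vector. We construct it from Eq.~(\ref{param}), with $T$ and $S$ reduced to vectors $t$ and $u$, where $u_i=m_it_i/M$. Equation~(\ref{blocks}) gives, exactly,
\begin{equation}
\kappa^2=M^2\,\frac{1+|u|^2}{1+|t|^2},\qquad
X'=\frac{tt^\dagger}{1+|t|^2},\qquad
X_{\mu\tau}=-\frac{u_\mu u_\tau^*}{1+|u|^2}=-\frac{m_\mu m_\tau}{\kappa^2}\,X'_{\mu\tau}.
\label{one}
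\end{equation}
The size of $\kappa$ therefore decides which term of Eq.~(\ref{R}) dominates.

\emph{The general bound.} Add an unmixed electron, so that $N=4$, and consider a Higgs boson along $\sigma'$. The weights $\Omega_{IJ}$ are $0$ and $1/v'$, so $\delta=1/(2v')$. For $t_\mu=t_\tau\to\infty$ we have $X'_{\mu\tau}\to1/2$, and the left side of Eq.~(\ref{general}) tends to $\delta^2(m_\mu^2+m_\tau^2)$. With $M\to\infty$, this saturates the bound up to the term $m_e^2$.

\emph{Right-handed flavor violation.} Take $\kappa=\lambda'v'/\sqrt2$ with $\lambda'$ of order one. Then
\begin{equation}
\frac{|X_{\mu\tau}|}{\epsilon|X'_{\mu\tau}|}=\frac{2m_\mu m_\tau}{\lambda'^2v^2}\simeq\frac{6\times10^{-6}}{\lambda'^2},
\end{equation}
and $X_{\mu\tau}$ is negligible. Choose $t_\mu^2=2s^2(1+|t|^2)$, so that $a'=s^4$. By varying $t_\tau$, the element $X'_{\mu\tau}$ takes any value below $\sqrt{2s^2(1-2s^2)}=0.499$, and
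\begin{equation}
r_{\mu\tau}=\xi^2\cos^2\alpha\,\frac{R_{\mu\tau}}{s^4}.
\end{equation}
The prefactor tends to one for large $v'$ and $\lambda_1$, and it is already $0.91$ for $\lambda_1=3$. Thus the coefficients in Eq.~(\ref{ratio}) cannot be lowered; the other two channels follow by relabeling the flavors.

\emph{Left-handed flavor violation, with exact parity.} The opposite limit can be reached with $\lambda'=\lambda$ and $\mu=\mu^\dagger$. This is not apparent at small mixing, where parity gives $1-X=\epsilon(1-X')$~\cite{Dcruz} and hence $|X_{\mu\tau}|\le\epsilon/2$. Babu and Dcruz~\cite{BD} used off-diagonal singlet masses to obtain a large left-handed mixing of the down quark, and we adapt their idea. With $\rho=v'/v$, take
\begin{equation}
K=\begin{pmatrix}k&0\\0&\tilde K\end{pmatrix},\qquad
\mu=\begin{pmatrix}0&d^\dagger\\ d&0\end{pmatrix},\qquad K'=\rho K^\dagger .
\end{equation}
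The $6\times6$ mass matrix splits into two blocks. One is ${\sf M}_1$, with $\kappa=\rho k$. The other contains the electron and two heavy states,
\begin{equation}
{\sf M}_2=\begin{pmatrix}k&0\\ d&\rho\tilde K^\dagger\end{pmatrix}.
\end{equation}
Each block has its own conserved lepton number, and parity exchanges the two. All transitions that change electron number are thus forbidden by a symmetry.

To find the electron mass, note that $\|{\sf M}_1^{-1}\|=1/m_\mu$. The blocks of this inverse then obey $\|\tilde K^{-1}\|\le1/m_\mu$ and $\|d^\dagger\tilde K^{-1}\|\le\kappa/m_\mu$. The same blocks appear in ${\sf M}_2^{-1}$, whose norm is $1/m_e$, and so
\begin{equation}
\frac1{k^2}\le\frac1{m_e^2}\le\frac1{k^2}+\frac{1+\epsilon}{m_\mu^2}.
\end{equation}
Given $M$ and $u$, continuity in $\rho$ provides a solution with the physical electron mass, and $k=m_e$ to within $2\times10^{-5}$. By interlacing, the two heavy states of ${\sf M}_2$ have masses of at least $\rho m_\mu$.

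Equation~(\ref{one}) now gives $\epsilon|X'_{\mu\tau}|/|X_{\mu\tau}|\simeq m_e^2/(m_\mu m_\tau)\simeq10^{-6}$. Therefore $r_{\mu\tau}=R_{\mu\tau}/a$, up to negligible terms, which saturates Eq.~(\ref{main}) at large $v'$.

For instance, $M=1$~TeV and $u_\mu=u_\tau=0.02$ give $\kappa=5.3$~GeV and $v'=2.5\times10^3$~TeV. The largest Yukawa coupling is $0.16$, and
\begin{equation}
|X_{\mu\tau}|=4.0\times10^{-4},\qquad B(\tau\to3\mu)=5.6\times10^{-9},\qquad B(h\to\tau\mu)=1.0\times10^{-8}.
\end{equation}
The small-mixing relation would have limited $|X_{\mu\tau}|$ to $5\times10^{-9}$ at this value of $v'$. Raising $u_\mu=u_\tau$ to $0.027$ reaches the present limit on $\tau\to3\mu$.

These examples show that the relations between the two rates are optimal. They are not a global fit, and other data, such as semileptonic $\tau$ decays or direct searches, may lower the absolute limits of Table~\ref{tab} further.

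\subsection{Prospects at colliders}

The high-luminosity LHC will produce about $2\times10^8$ Higgs bosons per experiment. A branching ratio of $3.5\times10^{-8}$ corresponds to about seven $\tau\mu$ events before any selection. Projections for lepton colliders are at the level of $10^{-4}$~\cite{CLIC}, which is also far above our limits. An LFV Higgs signal at these machines could therefore not be attributed to tree-level mixing in the LRMM. The decays $\tau\to3l$ are the better probe, since the last example places them close to the present Belle~II sensitivity even when $W'$ and $Z'$ are out of reach.

\section{Conclusions}
\label{concl}

We have shown that the minors of order $N-2$ of the lepton mass matrix decide whether exotic fermion mixing can produce chirally enhanced Higgs couplings. When the minors are homogeneous, the LFV couplings obey Eq.~(\ref{general}) for all values of the masses and mixing angles.

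In the LRMM the same two matrices govern the scalar and the gauge couplings, and their effects in three-body decays cannot cancel. This leads to the optimal relation $B(h\to\tau l)\le6.6\,B(\tau\to3l)$. The resulting limit on $h\to\tau\mu$ is five orders of magnitude below the rate proposed in Ref.~\cite{Cotti}, and four below the LHC limit.

We have not computed loop corrections. Equation~(\ref{main}) also assumes that $\mu$ is a bare mass. If $\mu$ comes from a light singlet scalar that mixes with $h$, as flavons do in Ref.~\cite{Huitu}, condition (H) and Eq.~(\ref{general}) still hold. The Higgs coupling to $X'$ is then no longer tied to $v'$, and that extension is a natural place to look for a larger signal.

\end{document}
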